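\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\inter}{\operatorname{int}}

\title{On the Continuous Fermat-Weber Problem in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a {\em median} of a polygonal domain with $n$ vertices and $h$ holes: a point that minimizes the average geodesic $L_1$ distance to all points of the domain. Fekete, Mitchell and Beurer stated an $O(n^4)$ bound for this problem. We give an exact algorithm with running time $O((nh^2+h^4)\log^2 n)$, which is near-linear for a fixed number of holes. We also show that the worst-case number of local minima is $\Theta(n^2h+h^5)$. This can be $\Theta(n^5)$, which refutes the lemma behind the earlier bound. Our algorithm avoids most local minima by using a Monge property that follows from planarity. For straight-line $L_1$ distances, we improve the running time from $O(n^2)$ to $O(n\log n)$.
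\end{abstract}

\section{Introduction}

\begin{quotation}
``{\em The longest way round is the shortest way home.}''
\end{quotation}

\paragraph{The Continuous Fermat-Weber Problem.}
Let $P$ be a polygonal domain of area $\mu$, with $n$ vertices and $h$ holes. Demand is spread uniformly over $P$, and we seek a point $Z\in P$ that minimizes
\[ f(Z)=\frac1\mu\int_P d(Z,p)\,dp . \]
Unless we say otherwise, $d$ is the geodesic $L_1$ distance in $P$.

\paragraph{Previous Work.}
Fekete, Mitchell and Beurer~\cite{FMB} began the exact algorithmic study of this problem. They solve it in time $O(n)$ for simple polygons, and in time $O(n^2)$ for straight-line $L_1$ distances. For geodesic distances in polygons with holes, their Theorem~10 states a bound of $O(I+n\log n)$, where $I=O(n^4)$ is the size of an overlay of shortest path maps. They ask whether this can be improved. We know of no later improvement or correction.

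Related work treats other objectives or metrics. Larson and Sadiq~\cite{LS} consider finitely many demand points among barriers. Bae et al.~\cite{Bae} compute the $L_1$ geodesic diameter and center. For Euclidean distances, see~\cite{ZC} on medians of convex polygons and~\cite{CM,Wang} on overlays of shortest path maps.

\paragraph{Summary of Results.}
\begin{description}
\item[(1)] An $O((nh^2+h^4)\log^2n)$ algorithm for a geodesic median (Theorem~\ref{th:main}). This is $O(n\log^2n)$ for fixed $h$, and $o(n^4)$ whenever $h=o(n/\sqrt{\log n})$.
\item[(2)] A tight bound of $\Theta(n^2h+h^5)$ on the worst-case number of local minima of $f$, and on the size of a subdivision on whose faces $f$ is cubic (Theorems~\ref{th:upper} and~\ref{th:lower}).
\item[(3)] An $O(n\log n)$ algorithm for straight-line $L_1$ distances (Theorem~\ref{th:straight}).
\end{description}

Result (2) contradicts Lemma~9 of~\cite{FMB}, which asserts that such a subdivision of size $O(n^4)$ always exists. The proof of their Theorem~10 depends on that lemma. Moreover, no algorithm that examines all local minima can run in time $O(n^4)$. For $h=\Theta(n)$ our running time is $O(n^4\log^2n)$. In that range we establish the earlier bound up to logarithmic factors, but we do not beat it.

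\paragraph{Techniques.}
The cells we use, and the rerouting of paths through their corners, come from~\cite{LS,Bae}. Our pruning step is an $L_1$ analogue of the corridor structure~\cite{KMM}. The non-crossing arguments are of the kind used for planar graphs by Klein~\cite{Klein} and Cabello~\cite{Cabello}. The search is monotone divide-and-conquer~\cite{Topkis,SMAWK}, and the partition into strips resembles that of Overmars and Yap~\cite{OY}. The main new ingredient is Lemma~\ref{le:walls}: a few axis-parallel walls separate the places where $f$ is submodular from those where it is supermodular.

\section{Preliminaries}

\paragraph{Basic Definitions.}
We assume $h\ge1$ and put $N=n+h^2$. We write $|pq|$ for the straight-line $L_1$ distance. A path is {\em monotone} if both coordinates are monotone along it. A connected region is {\em orthoconvex} if every axis-parallel line meets it in a connected set. Any two points of such a region are joined in it by a monotone path, so their distance is $|pq|$. A connected set of local minimizers counts as one local minimum.

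As in~\cite{FMB}, we work on a real RAM that can solve polynomial equations of constant degree. We use Mitchell's result~\cite{Mitchell} that, after $O(n\log n)$ preprocessing for a source $s$, any distance $d(s,p)$ can be found in time $O(\log n)$.

\paragraph{Tiles.}
Our first step removes the parts of $P$ in which no routing decisions are made.

\begin{lemma}\label{le:tiles}
In time $O(N\log n)$ we can compute a closed set $X\subseteq P$, a measure $\nu$ on $X$, and a decomposition of $X$ into $O(h^2)$ {\em tiles}, with the following properties.
\begin{description}
\item[(a)] $X$ contains every local minimum of $f$, and a shortest path between any two of its points. On $X$ we have $f(Z)=\mathrm{const}+\int d(Z,p)\,d\nu(p)$.
\item[(b)] Every tile is isometric to an orthoconvex region, whose coordinates we use. The measure $\nu$ is a sum of $O(N)$ {\em pieces}, each in one tile. A piece is a trapezoid with vertical sides and uniform density, an axis-parallel segment with linear density, or a point mass.
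\item[(c)] Every tile $\sigma$ is {\em aligned} with $O(h)$ tiles, including itself. Let $Z\in\sigma$ and $p\in\tau$. If $\sigma$ and $\tau$ are aligned, then $d(Z,p)=|Zp|$. Otherwise
\[ d(Z,p)=\min_s\ \bigl(|Zs|+d(s,p)\bigr), \]
where $s$ ranges over the {\em corners} of $\sigma$. These are certain vertices of the bounding box of $\sigma$ that lie in $\sigma$.
\item[(d)] All but $O(h)$ tiles are rectangles with four corners, called {\em full}. The others have at most three corners.
\end{description}
\end{lemma}

\begin{proof}
{\em Pruning.} Give $P$ total mass 1. Contracting every maximal vertical segment gives a graph $\Gamma_x$ of cycle rank $h$, whose edges are trapezoids. As long as possible, delete a leaf edge that carries mass less than $1/2$, and move the mass at each of its points to the nearest point of its inner side. At most two leaves survive.

Let $Z$ lie in a deleted subtree, and let $Z'$ be its final image. By induction, $d(Z,p)=d(Z,Z')+d(Z',p)$ for all $p$ outside the subtree. Hence moving the mass changes $f$ only by a constant on the remaining region. Also, $f$ strictly decreases as $Z$ moves towards $Z'$.

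Now do the same with the horizontal graph $\Gamma_y$, and call the result $(X,\nu)$. A vertical segment that enters a part deleted in this second round cannot leave it again. So the new $\Gamma_x$ is a connected subgraph of the old one that contains all its cycles, and it still has at most two leaves. On each trapezoid, a round of pruning clamps one coordinate to an interval and makes the other constant. Thus the moved mass forms $O(n)$ pieces on $\partial X$, computable in time $O(n\log n)$. This proves (a).

{\em Links.} Cut $X$ into {\em blocks} at its {\em pinches}, the vertices whose removal disconnects a small neighborhood. A leaf of the graph $\Gamma_x$ or $\Gamma_y$ of a block either contains a pinch or is one of the at most four leaves of $X$. Call a block a {\em bead} if it is simply connected, has exactly two pinches, and contains no leaf of $X$. Both graphs of a bead are paths. So a bead is orthoconvex, with its pinches at opposite vertices of its bounding box.

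The incidence graph of blocks and pinches has $O(1)$ leaves apart from blocks with holes, and its cycle rank is at most $h$. Hence the beads form $O(h)$ chains, and the other blocks have $O(h)$ holes and pinches in total. Their graphs $\Gamma_x,\Gamma_y$ therefore have $O(h)$ leaves and branchings, so their boundaries consist of $O(h)$ monotone chains.

Split every chain of beads into at most three {\em links}, each of which is a single bead or has at most half the length of the chain. No shortest path between two points of a link needs to leave it. Reflecting beads turns a link into one orthoconvex region. Each link is a tile, aligned only with itself, whose corners are its two ends. Any remaining one-dimensional block is also a link.

{\em Rows and columns.} In each other block, draw the maximal horizontal and vertical segments ({\em chords}) through all pinches and all endpoints of the monotone chains. The vertical chords create $O(h)$ orthoconvex {\em columns}, and the horizontal chords create $O(h)$ orthoconvex {\em rows}. The cells of the overlay are the remaining tiles. Each is a vertical slab of its row and a horizontal slab of its column. Tiles are aligned if they share a row or a column. Cutting the tiles into trapezoids gives (b).

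Let $\sigma$ lie in row $R$ and column $C$, and follow a shortest path from $Z\in\inter\sigma$ to an unaligned tile. Say it leaves $C$ on the right and $R$ at the top. Let $q$ be the later of the two exit points, say $q\in R$. The path is monotone up to $q$, so $q$ dominates the upper right vertex $s$ of the bounding box of $\sigma$. A monotone path in $R$ from a topmost point of $\sigma$ to $q$ must contain $s$, because $\sigma$ is a slab of $R$. So $s\in\sigma$, and our path can be rerouted through $s$. This proves (c), where the corners are the vertices $s$ that can arise in this way.

All four vertices can arise only if $\sigma$ is a rectangle spanning the height of $R$ and the width of $C$. We call every such rectangle full, and regard all its vertices as corners. A tile bounded only by chords is full. Since the chords divide $\partial X$ into $O(h)$ parts, (d) follows.
\end{proof}

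Applying (c) at both ends shows that, for unaligned tiles, $d(Z,p)=\min_u(D_u+|up|)$. Here $u$ ranges over the corners of $\tau$, and $D_u=d(Z,u)$. So $\tau$ carries a weighted Voronoi diagram of its corners, given by at most four linear functions of $p$.

A side of a full tile is {\em tight from $u$ to $v$} if $D_v=D_u+|uv|$. Triangulate the tile by a {\em light diagonal}, one whose endpoints have the smaller total weight. Direct calculation gives the following.
\begin{description}
\item[(V)] For each of the two triangles, the point at equal weighted distance from its three corners is a Voronoi vertex. It is interior to the tile if and only if neither leg of the triangle is tight. Hence an interior Voronoi vertex exists if and only if at least three corners have no tight side directed into them.
\end{description}

\paragraph{Consequences of Planarity.}
A {\em band} is a maximal rectangle formed by consecutive full tiles of one row or one column. There are $O(h)$ bands. The {\em band of a side} of a full tile is the row band for a horizontal side, and the column band for a vertical side. Shortest paths between points of a rectangle are monotone, so:
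\begin{description}
\item[(B)] If a shortest path from an interior point of a full tile passes through an endpoint of a side, then from there on it avoids the interior of the band of that side.
\end{description}
In the next two lemmas, $B$ is a band, and distances are measured either in $X$ or in $X\setminus\inter B$.

\begin{lemma}\label{le:alt}
Fix points $u,u'$ and a number $\lambda$. Call $z$ {\em red} if $d(z,u)-d(z,u')\le\lambda$, and {\em blue} otherwise. Call a red (blue) point of $\partial B$ {\em exposed} if it has a shortest path to $u$ (to $u'$) that avoids $\inter B$. Then no four exposed points alternate between red and blue around $\partial B$.
\end{lemma}

\begin{proof}
A shortest path from a red point to $u$ is red, and one from a blue point to $u'$ is blue. Four alternating points would give two disjoint curves outside $\inter B$ that join interleaved pairs of points of $\partial B$.
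\end{proof}

\begin{lemma}\label{le:triple}
For a fixed source, only $O(h)$ interior points $p$ are {\em triple points}, meaning that they are reached by shortest paths from three different open quadrants at $p$.
\end{lemma}

\begin{proof}
Two of the three quadrants are opposite, so no shortest path from the source continues through $p$. We may therefore choose all the paths to form a tree, except that they meet in threes at their endpoints.

The three paths to $p$ divide the sphere into three regions. Each region contains an axis direction at $p$. If a region contained no obstacle, a ray from $p$ in that direction would hit one of the bounding paths at a point $q$. That path would then have to run straight from $q$ to $p$, which it does not.

So each triple point divides the at most $h+2$ components of the complement into three nonempty classes. These divisions occur at distinct nodes of the tree dual to our tree of paths. Hence there are at most $h$ of them.
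\end{proof}

Call a pair $(\sigma,\tau)$ of unaligned full tiles {\em forked} if some point $s$ on a side of $\sigma$ has three shortest paths to an interior point of $\tau$, through three different corners of $\tau$, that avoid the interior of the band of that side.

\begin{lemma}\label{le:forked}
There are $O(h^3)$ forked pairs.
\end{lemma}

\begin{proof}
Fix a band $B$ and work in $X\setminus\inter B$. The corner formula for $\tau$ keeps its proof there, since $B$ cuts any column or row that it crosses over its full width. By (V), whether $\tau$ contains a triple point of $s$ depends only on which of its sides are tight. By Lemma~\ref{le:alt}, this changes $O(1)$ times as $s$ moves around $\partial B$.

So for each $\tau$, all but $O(1)$ of the forked pairs with $\sigma\subseteq B$ also yield a triple point in $\tau$ for a corner of $\sigma$. The band has $O(h)$ such corners, and each has $O(h)$ triple points. This gives $O(h^2)$ pairs per band.
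\end{proof}

\section{Local Structure of the Objective Function}

Fix a tile $\sigma$. Name its corners $s_1,s_2,s_3,s_4$ counterclockwise from the lower left, and put
\[ g_i(Z,p)=|Zs_i|+d(s_i,p), \]
with $g_i=\infty$ for a missing corner. Each $g_i$ is linear in $Z=(x,y)$.

Let $p$ lie in an unaligned tile. A {\em color} of $p$ at $Z$ is an index that minimizes $g_i$. The {\em watershed} of $p$ is the set of $Z$ at which $p$ has more than one color. It consists of at most four axis-parallel segments, where adjacent corners tie, and at most one {\em diagonal}, where opposite corners tie. If two points have unique and different colors, then shortest paths to them from $Z$ meet only at $Z$.

An interior point $Z$ has {\em type 13} if $\max(g_1,g_3)<\min(g_2,g_4)$ for some such $p$. {\em Type 24} is defined symmetrically. A diagonal of slope $-1$ is a tie of colors 1 and 3, and its whole open bounding square has type 13. The same holds for slope $+1$ and type 24.

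By a {\em demand vertex} we mean a corner of an unaligned tile, or a vertex of a piece in such a tile.

\begin{lemma}\label{le:edges}
On $\sigma$, the function $f$ is piecewise cubic. In time $O(N\log n)$ we can compute $O(N)$ {\em edges} that separate the cubics, together with the jump across each edge. Collinear edges do not overlap. The edges lie in the following sets.
\begin{description}
\item[(E1)] The watersheds of the demand vertices, all of which we count as edges, and the axis-parallel lines through vertices of pieces in aligned tiles.
\item[(E2)] $O(1)$ segments for each unaligned full tile $\tau$. If $\sigma$ is full, these occur only for forked pairs $(\sigma,\tau)$, and every axis-parallel line crosses $O(h)$ of them.
\item[(E3)] $O(h)$ monotone chains.
\end{description}
Some chains in (E3) are called {\em skew}. Every other edge is axis-parallel, or has slope $-1$ and generic points of type 13, or has slope $+1$ and generic points of type 24.

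Along a skew chain, either $x+y$ is monotone and points of type 13 are arbitrarily close, or $x-y$ is monotone and points of type 24 are arbitrarily close. The edges of a skew chain lie in a convex {\em zone} bounded by watersheds of demand vertices. A generic point lies in $O(1)$ zones.
\end{lemma}

\begin{proof}
A piece in an aligned tile contributes a piecewise cubic function of $x$ plus one of $y$, with edges as in (E1). For a piece $t$ in an unaligned tile $\tau$, we integrate a minimum of at most 16 linear functions of $(Z,p)$. This gives a piecewise cubic of constant complexity, computable from the distances between corners. We merge collinear edges by sorting.

Suppose that $Z$ is on no watershed of a demand vertex. The weights $D_u$ are then linear near $Z$, and the cubic for $t$ can change only when the Voronoi diagram in $t$ changes combinatorially.

A Voronoi edge between corners of equal color does not move. If one between different colors contains a vertex of $t$, then $Z$ is on a watershed. This also covers a Voronoi vertex crossing an axis-parallel side of $t$, because one of its Voronoi edges then runs along that side to an endpoint. Two events remain.

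{\em Two Voronoi vertices collide.} Then $\tau$ is full, with corners $u_1,\dots,u_4$ in cyclic order, and
\[ \Delta=D_{u_1}-D_{u_2}+D_{u_3}-D_{u_4} \]
changes sign. The collision point $p$ is interior to $\tau$. Otherwise the linear functions that locate the ties on two opposite sides would both be at an extreme value, hence constant, and $\Delta$ would vanish identically.

By planarity, equal colors are consecutive around $p$, and different colors appear in their cyclic order around $Z$. With four different colors, $\Delta$ would be constant. So the colors are $i,i,j,k$ in cyclic order, with $j\ne k$, and the edge is a level line of $g_j-g_k$. If $j$ and $k$ are opposite, the Voronoi edge between them witnesses the claimed type. This gives (E2).

Let $\sigma$ be full. Three of the four paths use corners on one side of $\sigma$, so they can be routed through the projection of $Z$ onto that side. By (B), the pair $(\sigma,\tau)$ is forked. If the edge is not vertical, one of $j,k$ is a bottom corner and the other is a top corner, so we may take the bottom or top side. Lemma~\ref{le:triple}, applied to the two ends of a vertical line in $\sigma$, shows that this line crosses such edges for only $O(h)$ tiles. Horizontal lines are symmetric.

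{\em A Voronoi vertex crosses a slanted side.} Then $\tau$ is one of the $O(h)$ tiles with three corners. Its slanted sides lie on a monotone chain $\gamma\subseteq\partial X$ between the two opposite corners. Fix the colors of the three corners.

If there are only two colors $j,k$, the Voronoi vertex moves along a fixed line that crosses $\gamma$ once. We get a level line of $g_j-g_k$, with its type witnessed as before.

If there are three colors, the position of the Voronoi vertex is an invertible affine function of $Z$. The preimage of $\gamma$ is a skew chain. All three differences of weights are monotone along it. Up to signs and constants, they are $2x$, $2y$, and one of $2(x\pm y)$. On the side of the chain where the Voronoi vertex is inside $\tau$, the Voronoi edge between the opposite colors witnesses the type.

The zone is the set of $Z$ at which the three corners have these colors. For $Z$ in the zone, the three colors either meet at a point of $\tau$ or all appear on $\gamma$. In the second case, join them at a point just outside $X$. Three tiles with the same three colors would now give a plane drawing of $K_{3,3}$. So $Z$ lies in $O(1)$ zones.
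\end{proof}

For the rest of this section, $\sigma$ is full. Let $G$ be the plane graph formed by the tile boundaries, with each link drawn as a single edge. Its vertices are the corners and the points where chords meet each other or the boundary. It has $O(h^2)$ vertices and bounded degree.

The graph $G$ contains a shortest path from each $s_i$ to each of its vertices $v$. Inside the row or column of $\sigma$, follow the boundary of that row or column and sides of tiles. Otherwise a shortest path reaches $v$ through an unaligned tile, and by Lemma~\ref{le:tiles}(c) through a corner $u\ne v$ of that tile. Since $v$ lies on the boundary of the tile's bounding box, the tile's boundary contains a monotone path from $u$ to $v$. Now use induction on the distance.

Let $M_\sigma$ be the number of distinct axis-parallel lines in (E1), plus the number of distinct interior points of $\sigma$ at which a diagonal of a watershed in (E1) ends.

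\begin{lemma}\label{le:lines}
$\sum_\sigma M_\sigma=O(hN)$, summed over all full tiles.
\end{lemma}

\begin{proof}
Aligned pieces contribute $O(hN)$ in total. The {\em predecessors} of a vertex of $G$ are its neighbors. Those of any other demand vertex are the corners of its tile. Let $T_i(v)$ be the set of predecessors of $v$ through which some shortest path from $s_i$ reaches $v$.

Each remaining line or endpoint comes from an interior point $Z$ at which some vertex has two adjacent colors, or at least three colors. Among the vertices that have all these colors at $Z$, let $v$ be closest to $Z$. No predecessor of $v$ serves all these colors. So $T_i(v)\ne T_j(v)$ for two adjacent colors $i,j$ of $v$. Charge the line or endpoint to $(\sigma,v)$. Each such pair is charged $O(1)$ times.

Say $u\in T_i(v)\setminus T_j(v)$ and $u'\in T_j(v)$. Apply Lemma~\ref{le:alt} to $u$ and $u'$, with $\lambda$ chosen to compare the two routes to $v$. Then $s_i$ is red and $s_j$ is blue, and both are exposed by (B). So for fixed $v,u,u'$, only $O(1)$ tiles of each band are charged. There are $O(N)$ vertices and $O(h)$ bands.
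\end{proof}

\begin{lemma}\label{le:walls}
For each full tile $\sigma$ we can compute, in time $O(N\log n)$, a set of $K_\sigma=O(h^2)$ non-crossing axis-parallel segments, called {\em walls}, such that:
\begin{description}
\item[(a)] no wall contains a point of type 13 or 24, and no component of the complement of the walls contains both types;
\item[(b)] every axis-parallel line crosses $O(h)$ walls;
\item[(c)] $\sum_\sigma K_\sigma=O(h^3)$.
\end{description}
\end{lemma}

\begin{proof}
Add an infinitesimal $\varepsilon>0$ to $g_1$, and consider only points $Z$ that are not infinitesimally close to $\partial\sigma$. Give every vertex $u$ of $G$, aligned or not, the weight $D_u=\min_i g_i(Z,u)$ and the corresponding color. For generic $Z$, colors are unique, $s_i$ has color $i$, and each color class is connected in $G$.

Triangulate all faces of $G$ except $\sigma$. In unaligned full tiles use the light diagonal. The other faces, including the holes, have $O(h)$ edges in total, and we triangulate them in a fixed way.

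{\em The sign of $Z$.} Merge colors 1 and 4. By Sperner's parity argument, some triangle has the three colors 2, 3 and ``1 or 4''. So there is a {\em 13-edge} or a {\em 24-edge}, that is, an edge whose ends have these colors. There cannot be both, since they would give disjoint paths from $s_1$ to $s_3$ and from $s_2$ to $s_4$ outside $\sigma$. The kind of edge that occurs is the {\em sign} of $Z$.

{\em The sign agrees with the type.} Let $p\in\tau$ witness type 13. Let shortest paths from $s_1$ and $s_3$ to $p$ use the corners $u$ and $u'$ of $\tau$. All vertices on shortest paths in $G$ from $s_1$ to $u$, and from $s_3$ to $u'$, have color 1 or 3. So a 24-edge $vw$ would have to cross the connection from $u$ to $u'$ inside $\tau$, and $u\ne u'$.

Every vertex of $\tau$ has the color of some corner. Hence $\tau$ has four corners, and $uu'$ and $vw$ are its diagonals. Let $\ell$ be its semiperimeter. Then
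\[ D_u+D_{u'}+\ell\le g_1(Z,p)+g_3(Z,p)<g_2(Z,p)+g_4(Z,p)\le D_v+D_w+\ell . \]
So $vw$ is not light, a contradiction.

{\em Where the sign changes.} Flipping a diagonal changes the sign only if it exchanges a 13-edge for a 24-edge. In such a tile the difference between the weights of the diagonals does not depend on $Z$, and it is nonzero because of $\varepsilon$. So no such flip occurs. Recoloring between 1 and 3 leaves the 24-edges unchanged, and vice versa.

Thus the sign changes only across axis-parallel lines. Because of $\varepsilon$, just one kind of recoloring happens across each such line. By symmetry, consider a horizontal line across which vertices change from 1 to 4. The Sperner triangle above is the same on both sides. So the sign changes if and only if there is a triangle $uvw$ such that
\begin{equation}\label{eq:wall}
u \text{ changes from 1 to 4},\qquad v \text{ has color 2},\qquad w \text{ has color 3}.
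\end{equation}
For each potential triangle, condition (\ref{eq:wall}) and its symmetric versions hold on $O(1)$ segments, computable in constant time. Each segment has a fixed sign on either side, so no two cross. The walls are their limits as $\varepsilon\to0$, omitting limits that are points or lie in $\partial\sigma$. Having a type is an open condition, so (a) follows.

{\em Counting.} The fixed triangles give $O(h)$ walls. Consider a triangle as in (\ref{eq:wall}) in an unaligned full tile $\tau$. Its corners have disjoint sets of colors, so its legs are not tight. By (V), it yields an interior point $p\in\tau$ that is reached optimally from $s_1$ and $s_4$ through $u$, from $s_2$ through $v$, and from $s_3$ through $w$. One of $uv$ and $uw$ is a side of $\tau$, and by symmetry we take $uv$. By (B), the paths to $u$ and $v$ avoid the interior of the band of $uv$.

The difference $g_1-g_2$ does not depend on $y$. So for all $Z$ on one vertical line, $u$ and $v$ are exposed red and blue points in a single instance of Lemma~\ref{le:alt}, with sites $s_1,s_2$. This allows $O(1)$ tiles $\tau$ per band, and proves (b).

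Finally, let $s$ be the projection of $p$ onto $uv$. In the limit, $s$ has three shortest paths to $Z$, through $s_1$, $s_4$ and $s_2$. So $(\tau,\sigma)$ is forked, and (c) follows from Lemma~\ref{le:forked}.
\end{proof}

\section{Straight-Line $L_1$ Distance}

Before using these lemmas, we treat the simpler straight-line problem.

\begin{theorem}\label{th:straight}
A point of $P$ that minimizes the average straight-line $L_1$ distance can be found in time $O(n\log n)$.
\end{theorem}

\begin{proof}
Here $f=F_1(x)+F_2(y)$. The second derivative $F_1''$ is $2/\mu$ times the length of the vertical cross-section of $P$, and similarly for $F_2$. So both functions are convex, differentiable and piecewise cubic, and we can tabulate them after sorting the vertices. If the unconstrained minimizer lies in $P$, we are done. Otherwise the optimum lies on an edge of $P$.

Along an edge, the derivative of $f$ is a sum $\gamma_1(t)+\gamma_2(t)$ of nondecreasing functions, each with a sorted list of breakpoints. Let $t_1,t_2$ be the middle elements of the current lists, say $t_1\le t_2$. If $\gamma_1(t_1)+\gamma_2(t_2)\ge0$, the minimizer is at most $t_2$. Otherwise it is at least $t_1$. Either way we discard half of one list in constant time. When one list is empty, we finish with a binary search in the other. This takes time $O(\log n)$ per edge.
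\end{proof}

\section{Geodesic $L_1$ Distances in Polygons with Holes}

We first show that a region containing only one type can be searched without building the arrangement of its edges.

\begin{lemma}\label{le:search}
Let $\rho\subseteq\sigma$ be bounded by two nondecreasing chains and contain no interior point of type 24. Suppose we are given the $m$ edges in $\rho$, including its boundary edges, and the cubic on one face. Then $f$ can be minimized over $\rho$ in time $O(m\log^2m)$. The same holds for nonincreasing chains and type 13.
\end{lemma}

\begin{proof}
The region $\rho$ is closed under coordinatewise minimum $\wedge$ and maximum $\vee$. On $\rho$, each function $d(\cdot,p)$ is either separable, or concave and piecewise linear with creases that are axis-parallel or of slope $-1$. Its mixed derivative is therefore a nonpositive measure. Integrating gives the Monge inequality
\[ f(Z\wedge Z')+f(Z\vee Z')\le f(Z)+f(Z'). \]
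Let $Z^*=(x^*,y^*)$ minimize $f$ on a vertical section. For $x\ge x^*$ and $y\le y^*$, the inequality gives $f(x,y^*)\le f(x,y)$. So we may discard the open lower right quadrant at $Z^*$, and likewise the upper left one. The same holds for horizontal sections.

We recurse on the two remaining boxes, intersected with $\rho$. We alternate between vertical and horizontal sections. Each section is placed at the median of those coordinates of edge endpoints that lie strictly inside the current range. To minimize on a section, we sort the edges that cross it and add up their jumps. The cubic at $Z^*$ is passed to both subproblems. Boxes that degenerate to segments are finished at once. The recursion has depth $O(\log m)$ and creates $O(m)$ boxes. Sections are placed only at endpoint coordinates, so algebraic degrees stay bounded.

The boxes of one level form an increasing staircase. A segment that is axis-parallel or has slope $-1$ meets the interior of at most one of them. By Lemma~\ref{le:edges}, this covers all edges except those of skew chains and of the two boundary chains.

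The number of incidences between a monotone chain and the boxes is at most its number of edges plus the number of boxes it meets. A box met by a skew chain either lies in the zone of that chain, or is met by one of the $O(1)$ sides of the zone. Each side meets at most one box, and each box lies in $O(1)$ zones. So every level has $O(m)$ incidences and takes time $O(m\log m)$.

The interior of a final box contains no endpoint and no axis-parallel edge. Only parallel edges of slope $-1$ remain, together with at most one edge from each chain. The zones appear in the box as parallel strips with bounded overlap. Hence the arrangement in the box has linear size. We build it, and minimize the cubic on each of its triangulated faces.
\end{proof}

\begin{theorem}\label{th:main}
For geodesic $L_1$ distances, a median of a polygonal domain with $n$ vertices and $h$ holes can be found in time $O((nh^2+h^4)\log^2n)$.
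\end{theorem}

\begin{proof}
By Lemma~\ref{le:tiles}, it suffices to minimize $f$ over every tile. Computing the edges and walls of all tiles takes time $O(h^2N\log n)$.

{\em Tiles that are not full.} Such a tile has at most one pair of opposite corners. If it has one, Lemma~\ref{le:search} applies to the whole tile. If it has none, no point has a type, and axis-parallel lines through its extreme points cut it into $O(1)$ regions to which the lemma applies. For a tile with $n_\sigma$ vertices, clipping the $O(h)$ chains leaves $O(N+hn_\sigma)$ edges. The sum over these $O(h)$ tiles is $O(hN)$.

{\em Full tiles.} Assume that the height of $\sigma$ is at least its width. A diagonal of a watershed in (E1) is {\em spanning} if both its ends lie on $\partial\sigma$. A spanning diagonal either joins the two vertical sides or cuts off a corner of $\sigma$. In the second case, we call its bounding square a {\em corner square}. The other diagonals are covered by $O(M_\sigma)$ maximal ones.

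Cut $\sigma$ by $r=O(1+K_\sigma/h)=O(h)$ vertical lines, so that every open strip contains at most $h$ endpoints of walls. Include the vertical sides of the largest corner square at each of the four corners. From every endpoint of a wall, draw a horizontal {\em ray} in both directions up to the next wall or cut.

Walls, cuts and rays partition $\sigma$ into $O(K_\sigma+rh)$ rectangles. By Lemma~\ref{le:walls}(a), none contains both types. We count how often edges pass from one rectangle to another.
\begin{itemize}
\item An axis-parallel line crosses $O(h)$ walls. It also crosses at most $r$ cuts or $O(h)$ rays. This gives $O(hM_\sigma)$ crossings for the lines in (E1).
\item The open bounding square of a diagonal meets no wall. So the diagonal can cross rays only in the at most two open strips that contain a vertical side of this square. It therefore has $O(r+h)$ crossings, which gives $O(hM_\sigma)$ for the diagonals that are not spanning.
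\item A spanning diagonal crosses no ray at all. Its own square, or the largest corner square containing it, is free of walls and has its vertical sides on cuts or on $\partial\sigma$. Spanning diagonals thus give $O(rN)$ crossings.
\item Each of the $O(K_\sigma+r)$ walls, cuts and rays is crossed by $O(h)$ edges from (E2) and (E3).
\end{itemize}
The rectangles therefore contain $O(rN+hM_\sigma+hK_\sigma)$ edges in total. We find these by tracing the edges through the partition. Walking along the partition gives one cubic in each rectangle. In every rectangle we run both versions of Lemma~\ref{le:search}, stop each at its time bound, and keep the better point.

By Lemma~\ref{le:walls}(c), the values $r$ sum to $O(h^2)$ over all tiles. By Lemmas~\ref{le:lines} and~\ref{le:walls}(c), the total number of edges in all rectangles is
\[ O(h^2\cdot N+h\cdot hN+h\cdot h^3)=O(h^2N). \]
Each costs time $O(\log^2n)$.
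\end{proof}

\section{The Number of Local Minima}

We now show that the algorithm above can be much faster than any algorithm that lists the local minima.

\begin{theorem}\label{th:upper}
The set $X$ has a subdivision of size $O(n^2h+h^5)$ on whose faces $f$ is cubic. In particular, $f$ has $O(n^2h+h^5)$ local minima.
\end{theorem}

\begin{proof}
We count crossings of edges. Each of the $O(h)$ tiles that are not full has $O(N^2)$ crossings.

By Lemmas~\ref{le:forked} and~\ref{le:lines}, the full tiles together contain $O(hN)$ axis-parallel lines from (E1) and segments from (E2). Each crosses $O(N)$ edges.

This leaves the diagonals and the chains. Diagonals of opposite slopes do not cross, by Lemma~\ref{le:walls}(a). For the same reason, a diagonal can cross a skew chain only if the two have the same type, and then it does so at most once. Two monotone chains cross a number of times linear in their total size. So these crossings number $O(hN)$ per tile.

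The total is $O(hN^2+h^3N)=O(n^2h+h^5)$. After triangulating, each face, edge and vertex accounts for $O(1)$ local minima.
\end{proof}

\begin{theorem}\label{th:lower}
For all $n\ge h\ge1$, there is a polygonal domain with $O(n)$ vertices and $O(h)$ holes in which $f$ has $\Omega(n^2h+h^5)$ local minima.
\end{theorem}

\begin{proof}
We omit the factor $1/\mu$. We first build the domain from rectangles joined by corridors of width zero and prescribed lengths. Let $D$ be a large constant. A {\em weight} is a rectangle attached by a single corridor. Seen from outside, it acts as a point mass.

{\em Combs.} A {\em comb} is a region with two terminals $T$ and $A$. Let $d_T$ and $d_A$ be the distances from the terminals inside the comb. Let $\kappa$ be the distribution of $(d_A-d_T)/2$ under area. Suppose an outside point has distances $t$ and $a$ to the terminals. Then the comb contributes a multiple of $t+a$ to $f$, plus $\Psi((t-a)/2)$, where
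\[ \Psi(z)=\int\min\bigl(z+d_T(p),\,-z+d_A(p)\bigr)\,dp,\qquad \Psi''=-2\kappa . \]
We need the following property. On the interval $J=(-1/8,0)$, the measure $\kappa$ consists of a constant density less than 1 and equal atoms at a spacing $\theta$, with average density exactly 1. Then $z^2+\Psi(z)$ is, on $J$, an affine function plus a $\theta$-periodic function that has a strict local minimum in each period.

The first comb is a corridor of length $2D$ from $T$ to $A$. It carries $n$ thin weights of area $\theta=1/(8n)$, at the distances $D+j\theta$ from $T$, for $0\le j<n$. It has $O(n)$ vertices and no holes.

The second comb is a square $[0,k]^2$, where $k=h+1$. Put $\alpha=1/(2k)$ and $\beta=1/2$. For $0\le i\le k$, join $T$ to $(0,i)$ by a corridor of length $2kD+i(1-2\alpha)$. Join $A$ to $(i,0)$ by a corridor of length $2kD+i(1-2\beta)$. At a point $(x,y)$ of the square,
\[ d_T=2kD+x+y-2\varphi_\alpha(y),\qquad d_A=2kD+x+y-2\varphi_\beta(x). \]
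Here $\varphi_\alpha$ equals $i\alpha$ on $[i,i+1-\alpha]$, and rises with slope 1 on $[i+1-\alpha,i+1]$. The distribution of $\varphi_\alpha$ has density 1 on $[0,k\alpha]$, and atoms of mass $1-\alpha$ at $0,\alpha,\dots,(k-1)\alpha$. The same holds with $\beta$ in place of $\alpha$.

Now $\kappa$ is the distribution of $\varphi_\alpha(y)-\varphi_\beta(x)$. Since $\beta=k\alpha$, the atoms of $\varphi_\beta$ place copies of the distribution of $\varphi_\alpha$ end to end. On $(-(k-1)/2,0)$, the measure $\kappa$ therefore has density $k+1/2$, and atoms of mass $(1-\alpha)/2$ at spacing $\alpha$. Its average density is $2k$. Scaling the comb by $1/(2k)$ gives the required property with $\theta=1/(4k^2)$. This comb has $O(h)$ vertices and holes.

{\em The ladder.} Take two horizontal corridors, called rails. The upper rail runs from $T$ at position $0$ to $T'$ at position $4(h+1)D$. The lower rail runs from $A$ at position $-D$ to $A'$ at position $4(h+1)D+D$. Place a comb on the left between $T$ and $A$, and a copy on the right between $T'$ and $A'$.

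Between the rails put unit squares $Q_1,\dots,Q_h$. Attach $Q_r$ by three corridors of length $2D$:
\begin{itemize}
\item from its NW corner to position $4rD$ of the upper rail;
\item from its SW corner to position $(4r-1)D$ of the lower rail;
\item from its NE corner to position $(4r+1)D$ of the lower rail.
\end{itemize}
Let $Z=(x,y)\in Q_r$, with the origin at the center of $Q_r$. Shortest paths from $Z$ to $T$ and $T'$ leave through the NW corner, those to $A$ through the SW corner, and those to $A'$ through the NE corner. Hence
\[ d(Z,T)-d(Z,A)=-2y,\qquad d(Z,T')-d(Z,A')=2x, \]
for every $r$. The square $Q_r$ itself contributes $x^2+y^2$ plus a constant.

So where $x,-y\in J$, the square and the two combs contribute a periodic function of $x$, a periodic function of $y$, and an affine function whose gradient does not depend on $r$. We cancel this gradient with weights of constant size at the four corners of every square, the same for all $r$. Let $\omega$ be the area of a square together with its weights.

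The squares to the left of $Q_r$ are reached through its SW corner, and those to the right through its NE corner. They add the gradient $\omega(2r-h-1)(1,1)$. To cancel it, close the lower rail into a cycle by a corridor twice as long as the rail. For $1\le j<h$, attach a weight $\omega$ at the point of this cycle antipodal to position $(4j+2)D$. This weight is reached through the SW corner if $j\ge r$, and through the NE corner if $j<r$. These weights add the gradient $\omega(h-2r+1)(1,1)$, as required.

Every square now contains $\Omega(\theta^{-2})$ strict local minima. The two kinds of comb give totals of $\Omega(n^2h)$ and $\Omega(h^5)$, and we use the better one.

{\em Realization.} The construction is planar. For large $D$, it can be drawn so that no corridor is longer than prescribed, or shorter by more than a constant factor. Folding a corridor back and forth in a thin neighborhood gives it the exact length, with $O(1)$ bends.

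Finally, give the corridors a small positive width. As the width tends to zero, $f$ converges uniformly on the squares. Surround the strict local minima by disjoint small discs, on whose boundaries the limit function is strictly larger. For a small enough width, each disc still contains its own local minimum.
\end{proof}

For $h=n$ we obtain $\Omega(n^5)$ local minima, and they survive small perturbations of the vertices. A subdivision of size $O(n^4)$ with $f$ cubic on each face would allow only $O(n^4)$. So Lemma~9 of~\cite{FMB} is false. Its proof assumes that the cubic changes only when a bisector meets a vertex of $P$. In the second comb, however, a bisector jumps across $k^2$ small rectangles, almost all of which are far from every vertex.

\section{Conclusion}

A geodesic $L_1$ median can be found in time $O((nh^2+h^4)\log^2n)$, although the objective function can have $\Theta(n^2h+h^5)$ local minima. The gap is possible because planarity controls the sign of the mixed derivative of $f$. The straight-line problem can be solved in time $O(n\log n)$.

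\paragraph{Open Problems.}
\quad

(1) The question in~\cite{FMB} of a worst-case bound below $n^4$ remains open when $h$ is nearly linear in $n$. A faster method along our lines would have to treat many tiles together, since listing the edges of every tile separately already takes time $\Theta(h^2N)$.

(2) Theorem~\ref{th:lower} bounds the cost of listing all local minima, but not the cost of finding one median. Is there a superlinear lower bound for the latter, conditional or otherwise?

(3) Can a median be found in linear time when the number of holes is fixed, as it can for simple polygons?

\end{document}
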